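\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Brac}{Brac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bangle and bracelet bases]{A short proof of the basis theorem for cluster algebras from unpunctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

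\begin{abstract}
Musiker, Schiffler and Williams showed that bangles and bracelets give two positive bases of the cluster algebra with principal coefficients of an unpunctured surface with at least two marked points. We give a short, self-contained proof using linear algebra in dimension two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cluster algebras were defined by Fomin and Zelevinsky \cite{FZ1} with Lusztig's dual canonical bases in mind, and the search for bases with similar properties has accompanied the subject ever since. One wants a basis which contains the cluster monomials, and whose elements are positive Laurent polynomials in every cluster.

For the cluster algebras attached to marked surfaces \cite{FG,GSV,FST,FT}, the natural candidates are indexed by collections of non-crossing arcs and loops. Fock and Goncharov \cite{FG} used such collections to construct a basis of the coefficient-free upper cluster algebra. Musiker, Schiffler and Williams \cite{MSW2} then treated the cluster algebra itself, with principal coefficients. They defined a set $\B^\circ$, in which $k$ parallel loops are kept as a \emph{bangle}, and a set $\B$, in which they are merged into a \emph{bracelet}. The purpose of this paper is to give a simpler proof of their theorem.

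\begin{theorem}[{\cite[Theorem 1.1]{MSW2}}]\label{thm:main}
Let $(S,M)$ be an unpunctured surface with $|M|\ge 2$, and let $\A$ be its cluster algebra with principal coefficients at an arbitrary triangulation. Each of $\B^\circ$ and $\B$ is a basis of $\A$, and all their elements are positive Laurent polynomials in every cluster.
\end{theorem}

The original proof builds on the expansion formula of \cite{MSW1} and on the skein relations with explicit coefficients of \cite{MW}. It goes on to describe the lattices of matchings of snake and band graphs, to identify the leading terms of skein relations, and to invert the $\gv$-vector map by means of fans. Several other approaches have appeared since. \c{C}anak\c{c}\i{} and Schiffler \cite{CS} developed a calculus of snake graphs which recovers skein relations, and with Lee \cite{CLS} they extended the theorem to one marked point. Muller \cite{Mu} obtained the bangle basis for boundary coefficients, in the quantum setting, by identifying the cluster algebra with a localized skein algebra; see also \cite{Th}. Bangles have been identified with the generic basis \cite{GLS}, and bracelets with the theta basis \cite{MQ}.

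Our proof uses none of these results. Apart from elementary surface topology, it needs only the dictionary between triangulations and seeds and the mutation rule for the elements $\hat y$. The starting point is that coefficient monomials are units of the ground ring, so \emph{there is no need to compute them}. We attach a vector with two coordinates to each marked point of the universal cover. This family is defined only up to units, and with that freedom one family serves all seeds at once. Arcs become determinants and loops become traces. Then:
\begin{itemize}
\item positivity holds because both are read off from products of matrices with positive entries;
\item loops lie in $\A$ because their matrices preserve a free $\A$-module of rank two;
\item spanning follows from three identities for $2\times2$ matrices;
\item independence follows by setting the coefficient variables to zero and counting the curves in each corner of the triangulation.
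\end{itemize}

The individual ideas have precedents. The description of arcs and loops by determinants and traces goes back to Penner \cite{Pe} and to \cite{FG}. Musiker and Williams \cite{MW} gave matrix formulas with principal coefficients, compared them with matchings, and derived skein relations from them; Section \ref{sec:matrix} reproves the part of this that we need (see also \cite{KY}). Working up to coefficient monomials is the viewpoint of the rescalings in \cite{FT} and of Fraser's quasi-homomorphisms \cite{Fr}. That paths between two \emph{different} boundary segments give matrices with entries in the cluster algebra is a key idea of Ishibashi, Oya and Shen \cite{IOS}. Finally, Section \ref{sec:indep} is a direct version of two known facts: $\gv$-vectors are shear coordinates \cite{Re,FeT,GLS}, and shear coordinates determine a lamination (W.~Thurston, see \cite{FT}). What we add is a way of fitting these ideas together in which each step has a short proof.

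Section \ref{sec:prelim} fixes notation, and Section \ref{sec:bases} recalls the sets $\B^\circ$ and $\B$. The family of vectors is constructed in Section \ref{sec:vectors}. Section \ref{sec:matrix} derives the matrix formulas and positivity, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}.

\section{Background and notation}\label{sec:prelim}

\subsection{Cluster algebras with principal coefficients}
We use the conventions of \cite{FZ4}. Let $\PP$ be the tropical semifield of Laurent monomials in $y_1,\dots,y_n$. The ground ring is $R=\Z[y_1^{\pm1},\dots,y_n^{\pm1}]$, and the ambient field is $\F=\mathbb{Q}(x_1,\dots,x_n,y_1,\dots,y_n)$. The algebra $\A$ is generated over $R$ by the cluster variables, and bases are bases over $R$. A Laurent polynomial in a cluster is \emph{positive} if its coefficients are sums of elements of $\PP$.

By a \emph{unit} we always mean a unit of $R$, that is, an element of $\pm\PP$. For scalars, vectors or matrices over $\F$, we write
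\[ a\doteq b \quad\text{if}\quad a=ub \text{ for some unit } u. \]

In a seed with cluster $(x_\tau)$, coefficients $(y_\tau)$ and exchange matrix $(b_{\sigma\tau})$, put $\hat y_\tau=y_\tau\prod_\sigma x_\sigma^{b_{\sigma\tau}}$. With $[b]_+=\max(b,0)$, the exchange relation gives
\begin{equation}\label{eq:exchange}
x_\tau x'_\tau\doteq(1+\hat y_\tau)\prod_\sigma x_\sigma^{[-b_{\sigma\tau}]_+}.
\end{equation}

\begin{proposition}[{\cite[Proposition 3.9]{FZ4}}]\label{prop:yhat}
Mutation at $\tau$ inverts $\hat y_\tau$ and, for $\sigma\ne\tau$, multiplies $\hat y_\sigma$ by $\hat y_\tau^{\,[b_{\tau\sigma}]_+}(1+\hat y_\tau)^{-b_{\tau\sigma}}$.
\end{proposition}

\subsection{Cluster algebras from surfaces}
Let $S$ be a compact connected oriented surface with boundary, and let $M\subset\partial S$ be a finite set meeting every boundary component. Disks with at most three marked points are excluded. The points of $M$ cut $\partial S$ into $|M|$ \emph{boundary segments}.

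A path with endpoints in $M$ is \emph{simple} if its interior is embedded and avoids $\partial S$ and $M$. An \emph{arc} is a simple path, up to isotopy, which is neither contractible nor isotopic to a boundary segment. A \emph{triangulation} $T$ is a maximal set of non-crossing arcs. Its \emph{edges} are its arcs together with the boundary segments. Every arc belongs to a triangulation, and any two triangulations are connected by flips \cite{FST}.

In the matrix $B_T=(b_{\sigma\tau})$, each triangle in which $\tau$ follows $\sigma$ clockwise contributes $+1$ to $b_{\sigma\tau}$ and $-1$ to $b_{\tau\sigma}$. Fix a triangulation $T_0$, and let $\A$ have the initial seed $((x_1,\dots,x_n),(y_1,\dots,y_n),B_{T_0})$.

\begin{theorem}[{\cite[Theorem 7.11]{FST}, \cite[Theorem 6.1]{FT}}]\label{thm:FST}
The cluster variables $x_\gamma$ of $\A$ are indexed by the arcs $\gamma$, and the seeds by the triangulations. The seed of $T$ has cluster $(x_\tau)_{\tau\in T}$ and matrix $B_T$, and flips correspond to mutations.
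\end{theorem}

The symbols $y_\tau$ and $\hat y_\tau$ refer to the seed of the triangulation under discussion. For a boundary segment $e$ we set $x_e=y_e=1$.

\subsection{The universal cover}
Let $\wt S$ be the universal cover of $S$, and let $\wt M$ and $\wt T$ be the preimages of $M$ and $T$. Since there are no punctures, $\wt T$ is built from any one of its triangles by attaching triangles one at a time, each along a single edge and each with one new vertex. For an edge $pq$ of $\wt T$, we write $x_{pq}$, $y_{pq}$, $\hat y_{pq}$ for the elements attached to its image in $S$.

A \emph{quadrilateral} $(p,q,r,s)$ of $\wt T$ consists of two triangles $pqr$ and $prs$, with $p,q,r,s$ in counterclockwise order. Suppose that its diagonal $pr$ lies over $\tau$. In column $\tau$ of $B_T$, the sides $pq$ and $rs$ contribute $+1$, while $qr$ and $ps$ contribute $-1$. There is no cancellation: if two consecutive sides lay over the same arc, their common vertex would lie over a puncture. Hence, by \eqref{eq:exchange},
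\begin{equation}\label{eq:quad}
\hat y_{pr}=y_{pr}\,\frac{x_{pq}\,x_{rs}}{x_{qr}\,x_{ps}},
\qquad\qquad
x_{pr}\,x_{qs}\doteq(1+\hat y_{pr})\,x_{qr}\,x_{ps}.
\end{equation}

A curve avoiding $M$ is \emph{taut} if the edges of $T$ cut it into pieces each of which joins two different sides of a triangle. Such a piece cuts off one \emph{corner} of the triangle. Every non-contractible closed curve is homotopic to a taut one.

\section{The two sets $\B^\circ$ and $\B$}\label{sec:bases}

The definitions in this section are those of \cite[Section 3]{MSW2}. An \emph{essential loop} $\zeta$ is a non-contractible simple closed curve in the interior of $S$, up to isotopy. The \emph{bracelet} $\Brac_k\zeta$ is the closed curve that runs $k\geq1$ times around $\zeta$.

\subsection{Band graphs}\label{sec:band}
Let $\zeta$ be an essential loop or a bracelet, taut with respect to $T_0$. Let $e_1,\dots,e_d$ be the arcs it crosses, with indices modulo $d$. Let $\Delta_j$ be the triangle it traverses between $e_{j-1}$ and $e_j$, and let $c_j$ be the third side of $\Delta_j$.

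The \emph{tile} $G_j$ is a square whose four sides are labeled like those of the quadrilateral $\Delta_j\cup\Delta_{j+1}$. Its diagonal $e_j$ is not counted as an edge. For $2\le j\le d$, glue $G_{j-1}$ to $G_j$ along $c_j$, so that their copies of $\Delta_j$ are mirror images. The result is a planar \emph{snake graph} $G$. Gluing the two remaining copies of $c_1$ in the same way gives the \emph{band graph}, in which they form the \emph{cut edge}.

A perfect matching $P$ of the band graph is \emph{good} if it contains the cut edge, or covers both ends of the cut edge from the same side. Its weight $x(P)$ is the product of the $x_e$ over the labels $e$ of its edges. Adding a copy of $c_1$ turns $P$ into a perfect matching of $G$. (Thus good matchings correspond to the perfect matchings of $G$ containing a copy of $c_1$, whichever way the two copies are identified.)

The \emph{minimal matching} $P_-$ of $G$ uses only boundary edges of $G$, and avoids the two sides of $G_1$ which follow the diagonal counterclockwise in their triangles, for the orientation of $S$. The symmetric difference of $P$ and $P_-$ in $G$ is a union of cycles, and $y(P)$ is the product of the $y_{e_j}$ over the tiles $G_j$ they enclose. One defines
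\[ x_\zeta=\frac{1}{x_{e_1}\cdots x_{e_d}}\sum_{P\text{ good}}x(P)\,y(P). \]

\subsection{Bangles and bracelets}
Let $\C^\circ$ be the set of finite multisets of arcs and essential loops that can be drawn without crossings. Let $\C$ be obtained from $\C^\circ$ by replacing, in each multiset, the $k$ copies of each essential loop $\zeta$ by $\Brac_k\zeta$. With $x_C=\prod_{c\in C}x_c$, the two sets are
\[ \B^\circ=\{x_C\mid C\in\C^\circ\},\qquad \B=\{x_C\mid C\in\C\}. \]
For an arc $\gamma$, the element $x_\gamma$ is the cluster variable. In \cite{MSW2} it is written in terms of a snake graph, using \cite[Theorem 4.9]{MSW1}; we will not need that formula.

\section{A family of vectors for all seeds}\label{sec:vectors}

For $u,w\in\F^2$ let $[u,w]=\det(u,w)$. Given vectors $v_p$ indexed by $p\in\wt M$, we abbreviate $[v_p,v_q]$ to $[pq]$. We will use the Pl\"ucker relation
\begin{equation}\label{eq:plucker}
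[pr][qs]=[pq][rs]+[qr][ps].
\end{equation}

\begin{definition}\label{def:adapted}
A family $(v_p)_{p\in\wt M}$ in $\F^2$ is \emph{adapted} to $T$ if
\begin{itemize}
\item[(a)] $[pq]\doteq x_{pq}$ for every edge $pq$ of $\wt T$, and
\item[(b)] for every quadrilateral $(p,q,r,s)$ of $\wt T$, the cross-ratio
\[ X(p,q,r,s)=\frac{[pq][rs]}{[qr][ps]} \]
is equal to $\hat y_{pr}$.
\end{itemize}
\end{definition}

Both conditions are preserved if we rescale each $v_p$ by its own unit, or apply to all of them a matrix whose determinant is a unit.

\begin{lemma}\label{lem:exist}
There is a family adapted to $T$, and it is unique up to these two operations.
\end{lemma}

\begin{proof}
Begin with one triangle $pqr$. We satisfy (a) on it by choosing $v_p,v_q$ with $[pq]=x_{pq}$, and defining $v_r$ by
\[ x_{qr}v_p+x_{rp}v_q+x_{pq}v_r=0. \]
Any triple satisfying (a) obeys this relation after rescaling, because $[qr]v_p+[rp]v_q+[pq]v_r=0$. So it differs from ours by the two operations.

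Now attach a triangle with a new vertex $s$, forming a quadrilateral $(p,q,r,s)$. Choosing $v_s$ is the same as choosing $[ps]$ and $[rs]$. Condition (b) says that $[rs]/[ps]=\hat y_{pr}[qr]/[pq]$, and by \eqref{eq:quad} the right side is a unit times $x_{rs}/x_{ps}$. So (a) and (b) can be met, and they determine $v_s$ up to a unit.
\end{proof}

\begin{lemma}\label{lem:flip}
A family adapted to one triangulation is adapted to all of them.
\end{lemma}

\begin{proof}
It suffices to flip an arc $\tau\in T$. In $\wt T$, this flips every quadrilateral $(p,q,r,s)$ whose diagonal $pr$ lies over $\tau$. By \eqref{eq:plucker} and (b),
\[ [pr][qs]=(1+\hat y_\tau)[qr][ps]. \]
Comparison with \eqref{eq:quad} gives $[qs]\doteq x_{qs}$, which is (a).

The cross-ratio at the new diagonal is $X(q,r,s,p)=\hat y_\tau^{-1}$. At any other interior edge, the cross-ratio changes once for each flipped quadrilateral having that edge as a side. For the sides $pq$ and $qr$ the factors are
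\begin{align*}
\frac{X(p,t,q,s)}{X(p,t,q,r)}&=\frac{[pr][qs]}{[qr][ps]}=1+\hat y_\tau,\\
\frac{X(q,t,r,s)}{X(q,t,r,p)}&=\frac{[pq][rs]}{[pr][qs]}=\frac{\hat y_\tau}{1+\hat y_\tau},
\end{align*}
whatever the vertex $t$ beyond that side may be. By symmetry, $rs$ behaves like $pq$, and $ps$ like $qr$. A side over $\sigma$ contributes $-1$ to $b_{\tau\sigma}$ in the first case and $+1$ in the second, without cancellation. So the cross-ratios change by the rule of Proposition \ref{prop:yhat}, which proves (b).
\end{proof}

From now on we fix an adapted family. If $h$ is a deck transformation of $\wt S$, then $(v_{hp})_{p}$ is adapted too. By Lemma \ref{lem:exist} there is a matrix $\rho(h)$, whose determinant is a unit, such that
\[ \rho(h)v_p\doteq v_{hp}\qquad\text{for all }p\in\wt M. \]
A $2\times2$ matrix with three pairwise independent eigenvectors is scalar. Hence $\rho(h)$ is unique up to a unit, and $\rho(hh')\doteq\rho(h)\rho(h')$.

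\begin{definition}
A path $\gamma$ in $S$ with endpoints in $M$ has the \emph{value} $\val\gamma=[pq]$, where $p,q$ are the endpoints of a lift. A closed curve $\zeta$ has the value $\val\zeta=\tr\rho(h)$, where $h$ is a deck transformation representing $\zeta$.
\end{definition}

Up to a unit, a value depends only on the unoriented homotopy class of the curve; note that $\tr A^{-1}=\tr A/\det A$. Condition (a), for all triangulations, gives the following.

\begin{corollary}\label{cor:simple}
If $\gamma$ is an arc, then $\val\gamma\doteq x_\gamma$. Any other simple path has value a unit or zero.\qed
\end{corollary}

\section{Matrix formulas and positivity}\label{sec:matrix}

\subsection{Products of matrices}
Fix any triangulation $T$. Consider a directed taut curve in $\wt S$ meeting the edges $e_0,e_1,\dots,e_d$ in order. Let $\ell_j$ and $r_j$ be the endpoints of $e_j$ on its left and on its right. Between $e_{j-1}$ and $e_j$ it either \emph{turns left} ($\ell_j=\ell_{j-1}$) or \emph{turns right} ($r_j=r_{j-1}$). With the convention $x_{pp}=0$, put
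\begin{equation}\label{eq:W}
W_j=\frac{1}{x_{e_{j-1}}}
\begin{pmatrix} x_{\ell_{j-1}r_j}&x_{\ell_{j-1}\ell_j}\\ x_{r_{j-1}r_j}&x_{r_{j-1}\ell_j}\end{pmatrix}
\begin{pmatrix}1&0\\0&y_{e_j}\end{pmatrix},
\qquad W=W_1\cdots W_d.
\end{equation}

Suppose the curve meets an edge with endpoints $\ell,r$ and then enters the triangle $\ell rs$. A \emph{frame} at this edge is a matrix with columns $(u,w)$ such that
\[ u\doteq v_r,\qquad w\doteq v_\ell,\qquad (x_{\ell s}u+x_{rs}w)/x_{\ell r}\doteq v_s. \]
By (a) and Cramer's rule, frames exist and are unique up to a common unit. Moreover, given the first two conditions, the third holds as soon as $x_{\ell s}u+x_{rs}w$ is parallel to $v_s$. If the curve ends on the boundary at this edge, we omit the third condition.

\begin{lemma}\label{lem:frame}
If $F$ is a frame at $e_{j-1}$, then $FW_j$ is a frame at $e_j$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_j$, $r=r_j$ and $FW_j=(u,y_{\ell r}w)$. One of $u,w$ is a column of $F$, and the other is the combination in the third condition for $F$. Thus $u\doteq v_r$ and $w\doteq v_\ell$.

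Let $t$ be the endpoint of $e_{j-1}$ which is not on $e_j$. For both kinds of turn, \eqref{eq:W} shows that $x_{\ell t}u-x_{rt}w$ is $\pm x_{\ell r}$ times the column of $F$ belonging to $t$, so it is parallel to $v_t$. If there is a next triangle $\ell rs$, write $v_s=\alpha u+\beta w$. Then (b) and \eqref{eq:quad} give
\[ \frac{x_{\ell t}}{x_{rt}}\cdot\frac{\beta}{\alpha}=X(\ell,t,r,s)=y_{\ell r}\,\frac{x_{\ell t}\,x_{rs}}{x_{rt}\,x_{\ell s}}. \]
Hence $v_s$ is parallel to $x_{\ell s}u+x_{rs}\,y_{\ell r}w$, as required.
\end{proof}

Orient $\partial S$ so that $S$ lies on its left. The \emph{shift} $\gamma^\sharp$ of an arc $\gamma$ is obtained by sliding each endpoint forward into the interior of the next boundary segment. We draw it taut.

\begin{proposition}\label{prop:matrix}
Let $T$ be any triangulation.
\begin{itemize}
\item[\textup{(1)}] If $\gamma$ is an arc and $W$ is the matrix of a lift of $\gamma^\sharp$, then $x_\gamma\doteq W_{11}$.
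\item[\textup{(2)}] If $\zeta$ is a taut closed curve and $W$ is the matrix of one period of a lift, then $\val\zeta\doteq\tr W$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $F=(u,w)$ be a frame at $e_0$, so that $FW$ is a frame at $e_d$.

(1) Here $e_0$ and $e_d$ are boundary segments, and $\gamma$ lifts to a path from $\ell_0$ to $r_d$. We have $W_{11}u+W_{21}w\doteq v_{r_d}$. Take the determinant with $w\doteq v_{\ell_0}$. Since $[u,w]$ is a unit, we get $W_{11}\doteq[\ell_0r_d]\doteq x_\gamma$.

(2) Here $e_d=he_0$, where $h$ represents $\zeta$. Both $FW$ and $\rho(h)F$ are frames at $e_d$, so $W\doteq F^{-1}\rho(h)F$.
\end{proof}

\subsection{Good matchings and traces}

\begin{proposition}\label{prop:band}
Let $\zeta$ be an essential loop or a bracelet. For $T=T_0$ we have $x_\zeta=\tr W$. In particular, $x_\zeta\doteq\val\zeta$.
\end{proposition}

\begin{proof}
The vertices of the band graph are the $2d$ ends of the diagonals of its tiles. Call them $\ell_j,r_j$ for $j\in\Z/d$, after the ends of $e_j$. The two copies of $\Delta_j$ supply three edges, which we call \emph{layer $j$}. These join an element of $\{\ell_{j-1},r_{j-1}\}$ to an element of $\{\ell_j,r_j\}$ whenever the two stand for different vertices of $\Delta_j$, and they carry the label of the side between those vertices. So they correspond to the three nonzero entries of the first matrix in \eqref{eq:W}.

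If a perfect matching has $k_j$ edges in layer $j$, then $k_j+k_{j+1}=2$ for all $j$. Layer $1$ is a path of three edges with the cut edge in the middle. If $k_1$ is $0$ or $2$, the ends of the cut edge are covered from opposite sides, and if $k_1=1$ the matching is good. So the good matchings are those with one edge in each layer.

Such a matching $P$ is described by \emph{states} $s_j$, where $s_j=1$ if $\ell_j$ is covered from layer $j+1$, and $s_j=2$ if $r_j$ is. Its edge in layer $j$ then corresponds to the matrix entry in position $(s_{j-1},s_j)$. Thus
\[ \tr W=\frac{1}{x_{e_1}\cdots x_{e_d}}\sum_{P\text{ good}}x(P)\prod_{j:\,s_j=2}y_{e_j}. \]

It remains to identify the last product with $y(P)$. Passing to the snake graph $G$ does not change the states. The matching with all states $1$ uses none of the edges $c_2,\dots,c_d$ along which $G$ is glued. It also avoids the sides of $G_1$ that follow the diagonal counterclockwise, namely the side at $\ell_1$ in layer $1$ and the side at $r_1$ in layer $2$. So it is $P_-$. Now leave $G$ from inside the tile $G_j$, running alongside the diagonal towards $\ell_j$ on the side of layer $j+1$. We cross exactly the edges of layer $j+1$ at $\ell_j$. One of them lies in $P_-$, and one lies in $P$ if and only if $s_j=1$. By parity, $G_j$ is enclosed if and only if $s_j=2$.
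\end{proof}

\begin{corollary}\label{cor:positive}
Every element of $\B^\circ$ and $\B$ is a positive Laurent polynomial in every cluster.
\end{corollary}

\begin{proof}
It suffices to treat $x_c$ for an arc, essential loop or bracelet $c$. The nonzero entries of $W_j$ are Laurent monomials in the cluster of $T$, with coefficients in $\PP$. By Propositions \ref{prop:matrix} and \ref{prop:band}, either $x_c$ or $-x_c$ is therefore positive in that cluster. To find the sign, set all initial variables $x_i,y_i$ equal to $1$. Every cluster variable is a subtraction-free expression in them, and so is $x_c$, so all of these become positive numbers.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Positivity is Corollary \ref{cor:positive}. We show in turn that $\B^\circ$ lies in $\A$, spans $\A$, and is linearly independent. We then pass from $\B^\circ$ to $\B$.

\subsection{$\B^\circ$ lies in $\A$}
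For a boundary segment $e=pq$ of $\wt S$, let $L_e=\A v_p+\A v_q$. This is a free $\A$-module of rank two, and $\rho(h)L_e=L_{he}$.

\begin{lemma}\label{lem:lattice}
Suppose that an embedded path in $S$ joins interior points of two different boundary segments and otherwise avoids $\partial S$. If a lift of it joins $e=pq$ to $e'=p'q'$, then $L_e=L_{e'}$.
\end{lemma}

\begin{proof}
Slide each end of the path to either endpoint of its segment. Since the two segments are different, all four resulting paths can be drawn simple. By Corollary \ref{cor:simple}, the determinants $[pp']$, $[pq']$, $[qp']$, $[qq']$ lie in $\A$. As $[pq]$ is a unit, Cramer's rule gives $v_{p'},v_{q'}\in L_e$. The reverse inclusion follows by symmetry.
\end{proof}

\begin{proposition}\label{prop:contain}
If $|M|\ge2$, then $x_\zeta\in\A$ for every essential loop $\zeta$. Hence $\B^\circ\subset\A$.
\end{proposition}

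\begin{proof}
Choose two different boundary segments $b$ and $b'$. Draw an embedded path from $b$ until it first meets $\zeta$, go once around $\zeta$, and return alongside the same path. This gives an embedded path $\beta$ with both ends inside $b$. Next draw an embedded path from $b'$, through the interior of $S$, until it first meets $\beta$.

Together they form an embedded tripod. A lift of the tripod has its feet on boundary segments $e$, $he$ and $e'$, where $e$ lies over $b$, the segment $e'$ lies over $b'$, and $h$ represents $\zeta$. Applying Lemma \ref{lem:lattice} twice, we get
\[ L_e=L_{e'}=L_{he}=\rho(h)L_e. \]
So the matrix of $\rho(h)$ in a basis of $L_e$ has entries in $\A$, and $x_\zeta\doteq\tr\rho(h)\in\A$.
\end{proof}

\subsection{$\B^\circ$ spans $\A$}
A \emph{diagram} is a finite family of closed curves and of paths with endpoints in $M$, which apart from these endpoints lie in the interior of $S$ and meet only in finitely many transverse double points. Its value is the product of the values of its curves. Up to a unit, every product of cluster variables is the value of a diagram. So it suffices to prove the following.

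\begin{proposition}\label{prop:span}
The value of any diagram lies in the $R$-span of $\B^\circ$.
\end{proposition}

\begin{proof}
We use induction on the number of crossings. If there are none, each curve is an arc, an essential loop, or a curve whose value is $0$, a unit, or twice a unit. The claim then follows from Corollary \ref{cor:simple} and Proposition \ref{prop:band}.

Otherwise, cut the diagram at a crossing $z$. The four loose ends can be joined in pairs in three ways. One restores the diagram, and the other two give diagrams with fewer crossings. Fix a lift $\tilde z$ of $z$. A strand from $z$ to a marked point lifts to a path from $\tilde z$ to some $p$, and gives a vector $v_p$. A strand from $z$ back to $z$ lifts to a path from $\tilde z$ to some $h\tilde z$, and gives a matrix $\rho(h)$. We obtain four vectors, or two vectors $u,w$ and a matrix $A$, or two matrices $A,A'$. Accordingly, we use \eqref{eq:plucker} or one of the identities
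\begin{align*}
\tr A\cdot[u,w]&=[Au,w]+[u,Aw],\\
\tr A\cdot\tr A'&=\tr(AA')+\det A\cdot\tr(A^{-1}A'),
\end{align*}
both of which follow from $A+\det A\cdot A^{-1}=\tr A\cdot I$. Multiply the identity by the values of the curves not passing through $z$. Its three terms are then, up to units, the values of the three diagrams. Solving for the original one completes the induction.
\end{proof}

\subsection{$\B^\circ$ is linearly independent}\label{sec:indep}
Here we take $T=T_0$. Let $C\in\C^\circ$, and shift all its arcs, spreading out their ends in order so that the curves become disjoint. Choose an isotopic position with the fewest crossings with $T_0$; then all the curves are taut. For each corner $\kappa$ of a triangle of $T_0$, let $\nu_C(\kappa)$ be the number of pieces which cut off $\kappa$. These numbers determine $C$, since there is only one way to draw the pieces disjointly and join them across the arcs.

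Let $z_C\doteq x_C$ be the product of the entries $W_{11}$ and the traces $\tr W$ given by Propositions \ref{prop:matrix} and \ref{prop:band}. It is a polynomial in $y_1,\dots,y_n$ with coefficients in $\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$.

\begin{lemma}\label{lem:lead}
At $y_1=\dots=y_n=0$, the element $z_C$ becomes a monomial $x^{\gv(C)}=\prod_{\tau\in T_0}x_\tau^{g_\tau}$. If $\kappa,\kappa'$ are the two corners adjacent to one end of $\tau$, in counterclockwise order around that end, then
\[ g_\tau=\nu_C(\kappa)-\nu_C(\kappa'). \]
\end{lemma}

\begin{proof}
The second column of $W_j$ vanishes at $y=0$ whenever $e_j$ is an arc. So $W_{11}$ for an arc, and $\tr W$ for a loop, both become $\prod_j(W_j)_{11}$. The factor $(W_j)_{11}$ is $x_{e_j}/x_{e_{j-1}}$ for a left turn and $1$ for a right turn. Hence each crossing with $\tau$ contributes $\lambda-\lambda'$ to $g_\tau$, where $\lambda,\lambda'\in\{0,1\}$ record whether the turns just before and just after it are left turns.

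Let $\epsilon,\epsilon'\in\{0,1\}$ record whether $\kappa$ and $\kappa'$ are cut off by the pieces meeting at this crossing. If the chosen end of $\tau$ is on the left of the curve, then $(\lambda,\lambda')=(\epsilon,\epsilon')$. If it is on the right, then $(\lambda,\lambda')=(1-\epsilon',1-\epsilon)$. In both cases the contribution is $\epsilon-\epsilon'$, and we sum over the crossings.
\end{proof}

\begin{lemma}\label{lem:inject}
The vector $\gv(C)$ determines $C$.
\end{lemma}

\begin{proof}
The corners at a marked point $m$ form a chain from one boundary segment to the next. By Lemma \ref{lem:lead}, $\gv(C)$ gives the successive differences of $\nu_C$ along this chain. Moreover, the minimum of $\nu_C$ on the chain is $0$. Otherwise the pieces nearest to $m$ would join into a curve that cuts off $m$ alone. That curve is the shift of the boundary segment ending at $m$, which is not an arc. So $\gv(C)$ determines $\nu_C$, and hence $C$.
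\end{proof}

\begin{proposition}\label{prop:indep}
The elements $x_C$, for $C\in\C^\circ$, are linearly independent over $R$.
\end{proposition}

\begin{proof}
Suppose that $\sum_Ca_Cz_C=0$, where the $a_C\in R$ are not all zero. Among the Laurent monomials occurring in the $a_C$, choose one, $\mu$, of least total degree, and let $a_{C,\mu}\in\Z$ be its coefficient in $a_C$. By Lemma \ref{lem:lead}, the coefficient of $\mu$ in the relation is $\sum_Ca_{C,\mu}x^{\gv(C)}$. By Lemma \ref{lem:inject} this is nonzero, a contradiction.
\end{proof}

\subsection{From bangles to bracelets}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:contain}, \ref{prop:span} and \ref{prop:indep}, $\B^\circ$ is a basis of $\A$. Let $\zeta$ be an essential loop, with matrix $W$ for $T_0$. Proposition \ref{prop:band} gives $x_{\Brac_k\zeta}=\tr W^k$. Since $\det W_j=y_{e_j}x_{e_j}/x_{e_{j-1}}$, we have $\det W=y_{e_1}\cdots y_{e_d}\in R$. The Cayley--Hamilton recurrence
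\[ \tr W^{k+1}=x_\zeta\cdot\tr W^k-\det W\cdot\tr W^{k-1} \]
shows that $x_{\Brac_k\zeta}$ is a monic polynomial of degree $k$ in $x_\zeta$ over $R$. So each element of $\B$ is the corresponding element of $\B^\circ$ plus an $R$-linear combination of elements of $\B^\circ$ with fewer loops. This change of basis is unitriangular, so $\B$ is a basis as well. Together with Corollary \ref{cor:positive}, this proves the theorem.
\end{proof}

\begin{remark}
The hypothesis $|M|\ge2$ was used only to choose $b'\neq b$ in Proposition \ref{prop:contain}. For $|M|=1$, the conclusion of that proposition is proved in \cite{CLS}.
\end{remark}

\begin{thebibliography}{MSW2}

\bibitem[CLS]{CLS} \.{I}.~\c{C}anak\c{c}\i, K.~Lee and R.~Schiffler, \emph{On cluster algebras from unpunctured surfaces with one marked point}, Proc. Amer. Math. Soc. Ser. B \textbf{2} (2015), 35--49.

\bibitem[CS]{CS} \.{I}.~\c{C}anak\c{c}\i{} and R.~Schiffler, \emph{Snake graph calculus and cluster algebras from surfaces}, J. Algebra \textbf{382} (2013), 240--281.

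\bibitem[FeT]{FeT} A.~Felikson and P.~Tumarkin, \emph{Bases for cluster algebras from orbifolds}, Adv. Math. \textbf{318} (2017), 191--232.

\bibitem[FG]{FG} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

\bibitem[FST]{FST} S.~Fomin, M.~Shapiro and D.~Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. \textbf{201} (2008), 83--146.

\bibitem[FT]{FT} S.~Fomin and D.~Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. \textbf{255} (2018), no.~1223.

\bibitem[FZ1]{FZ1} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem[FZ4]{FZ4} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

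\bibitem[Fr]{Fr} C.~Fraser, \emph{Quasi-homomorphisms of cluster algebras}, Adv. in Appl. Math. \textbf{81} (2016), 40--77.

\bibitem[GLS]{GLS} C.~Gei{\ss}, D.~Labardini-Fragoso and J.~Schr\"oer, \emph{Schemes of modules over gentle algebras and laminations of surfaces}, arXiv:2005.01073.

\bibitem[GSV]{GSV} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{Cluster algebras and Weil--Petersson forms}, Duke Math. J. \textbf{127} (2005), 291--311.

\bibitem[IOS]{IOS} T.~Ishibashi, H.~Oya and L.~Shen, \emph{$\mathcal{A}=\mathcal{U}$ for cluster algebras from moduli spaces of $G$-local systems}, arXiv:2202.03168.

\bibitem[KY]{KY} E.~Kantarc{\i} O\u{g}uz and E.~Y{\i}ld{\i}r{\i}m, \emph{Cluster expansions: $T$-walks, labeled posets and matrix calculations}, arXiv:2211.08011.

\bibitem[MQ]{MQ} T.~Mandel and F.~Qin, \emph{Bracelets bases are theta bases}, arXiv:2301.11101.

\bibitem[Mu]{Mu} G.~Muller, \emph{Skein and cluster algebras of marked surfaces}, Quantum Topol. \textbf{7} (2016), 435--503.

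\bibitem[MSW1]{MSW1} G.~Musiker, R.~Schiffler and L.~Williams, \emph{Positivity for cluster algebras from surfaces}, Adv. Math. \textbf{227} (2011), 2241--2308.

\bibitem[MSW2]{MSW2} G.~Musiker, R.~Schiffler and L.~Williams, \emph{Bases for cluster algebras from surfaces}, Compos. Math. \textbf{149} (2013), 217--263; arXiv:1110.4364.

\bibitem[MW]{MW} G.~Musiker and L.~Williams, \emph{Matrix formulae and skein relations for cluster algebras from surfaces}, Int. Math. Res. Not. (2013), no.~13, 2891--2944.

\bibitem[Pe]{Pe} R.~C.~Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. \textbf{113} (1987), 299--339.

\bibitem[Re]{Re} N.~Reading, \emph{Universal geometric cluster algebras from surfaces}, Trans. Amer. Math. Soc. \textbf{366} (2014), 6647--6685.

\bibitem[Th]{Th} D.~Thurston, \emph{Positive basis for surface skein algebras}, Proc. Natl. Acad. Sci. USA \textbf{111} (2014), 9725--9732.

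\end{thebibliography}

\end{document}
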